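# Polarization Meets Synchronization: Reed–Muller Codes on Channels with Insertions and Deletions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reed–Muller codes achieve the capacity of binary memoryless symmetric channels and, after scrambling, the uniform-input information rate of a class of finite-state channels. This paper settles the corresponding question for channels on which the receiver loses synchronization. For the channel with random insertions, deletions and substitutions, with arbitrary parameters and any alphabet of size $2^K$, we show that almost all cosets of a Reed–Muller code have vanishing block error probability at every rate below the uniform-input information rate. No markers, guard bands or interleavers are used, and the threshold is exact. The proof combines a polarization argument with a general theorem stating that a linear code which can be decoded when the block boundaries are revealed can also be decoded when they are not.

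## I. Introduction

Kudekar et al. showed that Reed–Muller (RM) codes achieve the capacity of erasure channels [2]. Reeves and Pfister extended this to binary memoryless symmetric channels for the bit error probability [3], and Abbe and Sandon did so for the block error probability [4]. Symmetric non-binary channels were treated in [5], and a class of two-user channels in [6]. Pfister, Kashyap, Chamberland and Reeves recently showed that scrambled RM codes achieve the uniform-input information rate of injective indecomposable finite-state channels, with vanishing bit error probability [7]. All these proofs use the fact that the receiver knows which output belongs to which input.

This knowledge is lost when symbols are inserted or deleted. Dobrushin proved the coding theorem for such channels [8]. The known structured constructions restore synchronization by adding something to the codeword: a watermark in [9], guard bands in the polar codes of Tal, Pfister, Fazeli and Vardy [10], and buffers in the concatenated codes of [11], [12]. The last three achieve the capacity of the deletion channel with efficient decoders. Dolecek and Anantharam studied first-order RM codes with a single synchronization error [13]. We know of no result for RM codes of positive rate under a constant fraction of deletions.

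We show that the maximum a posteriori (MAP) threshold of RM codes on these channels is exactly the uniform-input information rate. Our memoryless step resembles the argument of Nasser [1], from which we take the form of the limiting posterior: a bounded martingale must have a small increment, and a small increment forces the posterior to be nearly uniform on a block of a stable partition. Here the martingale runs along a chain of nested subspaces, and the blocks are cosets of a subgroup. This gives a decoder that works when a genie cuts the output into blocks.

The main new step is the removal of the genie. It supplies only $o(N)$ bits, but an RM code of length $N$ has minimum distance $N^{1/2+o(1)}$, so a union bound over its messages fails. We show that a competing codeword needs different cuts only near the places where it differs from the transmitted one. The cost of describing its cuts is then much smaller than the evidence against it.

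Section II defines the codes and the channel. Section III proves the memoryless result that we need. Section IV proves that the uniform-input information rate is the threshold (Theorem 2). The passage from symbol errors to block errors on memoryless channels is in the appendix.

## II. Preliminaries

### A. Reed–Muller codes

**Notation 1.** Fix $K\ge1$, and let $G=\mathbb F_2^K$ and $q=2^K$. Entropies are in base $q$, and $\log$ is in base 2. The blocklength is $N=2^m$, and a position in $[0,N)$ is identified with its binary expansion in $\mathbb F_2^m$. A *code* is a subgroup of $G^N$, and $|c|$ is the number of nonzero symbols of $c$. An event holds *with high probability* (w.h.p.) if its probability tends to 1 as $m\to\infty$.

**Definition 1.** The code $\mathcal C(r,m)$ consists of the maps $\mathbb F_2^m\to G$ whose $K$ components are polynomials of degree at most $r$. Its rate is $R(r,m)=2^{-m}\sum_{i\le r}\binom mi$. For $K=1$ it is the binary RM code.

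**Remark 1.** We use the following standard facts.

- $\mathcal C(r,m)$ is invariant under affine permutations of $\mathbb F_2^m$, and under applying one linear bijection of $G$ to all symbols. Its minimum distance is $2^{m-r}$.
- The restriction of a uniform codeword to an affine subspace of dimension $j$ is uniform in $\mathcal C(r,j)$. A residue class modulo a power of two is such a subspace.
- If $R(r,m)\to R\in(0,1)$, then $r=m/2+O(\sqrt m)$. If moreover $j=m-\tau\sqrt m+o(\sqrt m)$, then $R(r,j)\to\Phi(\Phi^{-1}(R)+\tau)$, where $\Phi$ is the standard normal distribution function.

### B. The channel

**Definition 2.** Fix $\iota,\delta,\rho\in[0,1]$ with $\delta<1$. The channel treats the input symbols independently. On reading $x_t$, it first outputs a uniform symbol with probability $\iota$. It then does one of three things:

- with probability $\delta$, it deletes $x_t$;
- with probability $(1-\delta)\rho$, it outputs a uniform symbol in place of $x_t$;
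- with probability $(1-\delta)(1-\rho)$, it outputs $x_t$, and we call position $t$ *intact*.

The receiver sees only the concatenated output. We write $W(y|x)$ for the transition law on words of any length. The deletion channel is the case $\iota=\rho=0$.

**Notation 2.** $X$ is uniform in $G^N$, and $Y=(Y_0,\dots,Y_{|Y|-1})$ is its output, of length $|Y|$. Given $|Y|$, the symbols of $Y$ are independent and uniform. Let $\nu=1-\delta+\iota$ be the mean number of outputs per input. The *uniform-input information rate* is
$$I_u=\lim_{N\to\infty}\tfrac1N I(X;Y).$$
The proof of Lemma 2 shows that the limit exists.

**Definition 3.** For a code $\mathcal C$, let $P_e(\mathcal C)$ be the smallest error probability of an estimator of $X$ from $Y$ and the coset $X+\mathcal C$.

**Remark 2.** $P_e(\mathcal C)$ is the MAP block error probability of a coset of $\mathcal C$ used as a channel code, averaged over the cosets. It is also the probability of failing to restore a random file from a corrupted copy and its syndrome.

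### C. Paths

For an integer $t$, let $\Gamma_t$ be the number of outputs produced by $X_0,\dots,X_{t-1}$. Let $\Gamma_{t+1/2}$ count in addition the insertion made just before $X_t$, if there is one.

**Definition 4.** Let $a\le b$ be integers. A *path* on $[a,b]$ is a sequence $(\gamma_t)$ in $\{0,\dots,|Y|\}$, indexed by $t=a,a+\frac12,\dots,b$, with increments 0 or 1. Its *$x$-weight* is the product of one factor for each step. For an integer $t$:

- the step from $t$ to $t+\frac12$ contributes $1-\iota$ if the path stays, and $\iota/q$ if it advances;
- the step from $t+\frac12$ to $t+1$ contributes $\delta$ if the path stays, and $(1-\delta)\lambda(x_t+Y_{\gamma_{t+1/2}})$ if it advances.

Here $\lambda(z)=(1-\rho)\mathbb 1_{z=0}+\rho/q$. Two paths *meet* if they are equal at some time.

**Remark 3.** The paths on $[a,b]$ from $u$ to $u'$ have total $x$-weight $W(Y_{[u,u')}\,|\,x_{[a,b)})$. Given $(X,Y)$, the path $\Gamma$ is distributed in proportion to the $X$-weight among the paths on $[0,N]$ from $0$ to $|Y|$.

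## III. Polarization on memoryless channels

**Definition 5.** A pair $(Z,V)$ in $G\times\mathcal V$, with $\mathcal V$ finite, is *symmetric* if for every permutation $\varphi$ of $G$ there is a permutation $\tilde\varphi$ of $\mathcal V$ such that $(\varphi Z,\tilde\varphi V)$ has the same law as $(Z,V)$.

**Notation 3.** Fix a symmetric pair with law $P$, and let $\omega_v=(Z_v,V_v)$ be independent copies of it. Let $c$ be uniform in $\mathcal C(r,j)$ and independent of $\omega$. The receiver observes $O_v=(c_v+Z_v,V_v)$ for $v\in\mathbb F_2^j$. Let $\pi_j$ be the posterior of $c_0$ given $O_{\ne0}=(O_v)_{v\neq0}$, and put $p_j(z)=\pi_j(c_0+z)$. By Bayes' rule,
$$p_j(z)=\frac{\sum_{d\in\mathcal C(r,j),\,d_0=z}\ \prod_{v\ne0}P(Z_v+d_v,V_v)}{\sum_{d\in\mathcal C(r,j)}\ \prod_{v\ne0}P(Z_v+d_v,V_v)}.\tag{1}$$
Thus $p_j$ is a function of $(\omega_v)_{v\ne0}$, invariant under the action of $\mathrm{GL}_j(\mathbb F_2)$ on the indices.

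The following lemma is the symmetry estimate of [4], [14].

**Lemma 1.** *Let $F$ be a vector-valued function of $(\omega_v)_{v\neq0}$ that is invariant under $\mathrm{GL}_j(\mathbb F_2)$, with Efron–Stein decomposition $F=\sum_SF_S$. For every linear hyperplane $B$,*
$$\mathbb E\big\|\mathbb E[F|\omega_B]\big\|^2\le\sum_S\frac{\mathbb E\|F_S\|^2}{|S|+1}.$$

*Proof.* The left side equals $\sum_{S\subset B}\mathbb E\|F_S\|^2$. By invariance it does not depend on $B$, so we may average over a uniform $B$. If $S$ spans a space of dimension $d$, then $\mathbb P[S\subset B]\le2^{-d}$ and $|S|\le 2^d-1$. ∎

**Proposition 1.** *Suppose that $R(r,m)\to R$ with $0<R<1-H(Z|V)$. Then there are integers $j\in(m-\lceil m^{1/4}\rceil,m]$ such that $\mathbb E\,p_j(0)\to1$.*

*Proof.* Put $L=\lceil m^{1/4}\rceil$, and obtain all the codes by restricting one codeword to the nested subspaces $\mathbb F_2^j\subset\mathbb F_2^m$. Then $(\pi_j)_j$ is a martingale with $\|\pi_j\|\le1$. Hence some $j\in(m-L,m]$ satisfies
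$$\mathbb E\|p_j-p_{j-1}\|^2=\mathbb E\|\pi_j-\pi_{j-1}\|^2\le1/L.$$
The vector $p_{j-1}$ depends only on $\omega_B$, where $B=\mathbb F_2^{j-1}$. With $\mu=\mathbb Ep_j$, Lemma 1 gives
$$\tfrac12\,\mathbb E\|p_j-\mu\|^2\le\mathbb E\big\|p_j-\mathbb E[p_j|\omega_B]\big\|^2\le1/L.$$

Let $c'$ be a conditionally independent copy of $c$ given $O_{\ne0}$, and let $D=c_0+c_0'$. Then $D$ has law $\mu$, and $p_j(D+\cdot)=\pi_j(c_0'+\cdot)$ has the same law as $p_j$. The triangle inequality yields
$$\sum_z\mu(z)\,\|\mu(z+\cdot)-\mu\|\le2\sqrt{2/L}.$$
So every limit point of $\mu$ is invariant under translation by the elements of its support. It is therefore uniform on a subgroup of $G$. By (1) and the symmetry of the pair, $\mu$ is invariant under all linear bijections of $G$, so this subgroup is $\{0\}$ or $G$.

Suppose that it is $G$ along a subsequence. Then $I(c_0;O_{\ne0})\to0$. The chain rule and the transitivity of the code give
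$$R(r,j)\ge2^{-j}I(c;O)\ge H(O_0|O_{\ne0})-H(O_0|c_0)\ge1-H(Z|V)-I(c_0;O_{\ne0}).$$
This contradicts $R(r,j)\to R$. Hence $\mu(0)\to1$. ∎

**Theorem 1.** *Under the assumptions of Proposition 1, there is $\kappa>0$ such that, for large $m$, a uniform codeword of $\mathcal C(r,m)$ can be recovered from $O$ with error probability at most $2^{-\kappa\sqrt m\log m}$.*

*Proof.* See the appendix. ∎

For $K=1$ this is the theorem of [4], and symbol error versions for $K>1$ appear in [5], [7]. We include a proof because we need the block error bound for every $K$.

## IV. Channels with insertions and deletions

### A. Necessary condition

**Proposition 2.** *If $R(r,m)\to R>I_u$, then $\liminf P_e(\mathcal C(r,m))\ge R-I_u$.*

*Proof.* There are $q^{N(1-R(r,m))}$ cosets, so
$$H\big(X\,|\,Y,X+\mathcal C(r,m)\big)\ge N\big(R-I_u-o(1)\big).$$
Now apply Fano's inequality. ∎

### B. Sufficient condition

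We assume from now on that $I_u>0$, which implies $\rho<1$. The proof has four steps.

#### Step 1: Decoding with the aid of block boundaries

**Notation 4.** Let $M$ be the power of two in $[m^{18},2m^{18})$, and let $n=N/M$. For an *offset* $o\in[0,M)$, the *cut points* are $b_j=o+jM$ for $0\le j<n$. The *blocks* are $B_j=[b_{j-1},b_j)$ for $1\le j<n$. Exactly $M$ positions lie outside the blocks. For a fixed $\eta\in(0,1)$, the set $E$ of *erased* blocks contains each $j$ independently with probability $\eta$.

**Definition 6.** An *aided decoder* for $\mathcal C$ is a randomized map with values in $\mathcal C$. Its input consists of $o$, $E$ and, for every $j\notin E$, the restriction of $X+c$ to $B_j$ together with the output produced by $X_{B_j}$. Here $c$ is any random element of $\mathcal C$, which may depend on $(X,Y,\Gamma)$. The set $E$ and the internal randomness $U$ of the decoder are independent of $(X,Y,\Gamma,c)$.

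The decoder is *reliable* if it returns $c$ w.h.p., uniformly in $o$ and in the choice of $c$.

We will decode the blocks one position at a time, as in multistage decoding [15], using the decimation property of RM codes as in [7]. The next lemma shows that a single memoryless channel serves for all stages.

**Lemma 2.** *For every $h'>1-I_u$ there is a symmetric pair $(Z,V)$ with $H(Z|V)<h'$ and the following property. Let $0\le s<M$, and send a uniform word $X_0,\dots,X_{M-1}$ through the channel. From $X_0,\dots,X_{s-1}$, the output and independent randomness, one can generate $V'$ such that $(X_s,V')$ has the law of $(Z,V)$.*

*Proof.* Take an i.i.d. uniform input $(X_t)_{t\in\mathbb Z}$, and let $Y^{[s]}$ be the infinite output of $X_{-s},X_{-s+1},\dots$. Let $\mathcal G_s$ be generated by $(X_t)_{t<0}$, by $Y^{[s]}$, and by the channel randomness at the times $t<-s$. Then $\mathcal G_{s+1}\subset\mathcal G_s$. By independence,
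$$h_s:=H(X_0|\mathcal G_s)=H(X_0\,|\,X_{-s},\dots,X_{-1},Y^{[s]}).$$
By reverse martingale convergence, $h_s$ increases to $h=H(X_0|\mathcal G_\infty)$, where $\mathcal G_\infty=\bigcap_s\mathcal G_s$.

The chain rule gives $\sum_{s<N}h_s=H(X|Y^{[0]})$, where $X=(X_0,\dots,X_{N-1})$. The sequence $Y^{[0]}$ is $Y$ followed by independent uniform symbols. Hence $H(X|Y)=H(X|Y^{[0]},|Y|)$, which is within $\log_q(2N+1)$ of $H(X|Y^{[0]})$. Therefore $I_u$ exists and equals $1-h$.

Let $Z=X_0$. Let $V$ be the posterior of $X_0$ given $\mathcal G_\infty$, with every entry rounded down to a fine grid. Then $H(Z|V)<h'$ if the grid is fine enough. The pair is symmetric because the channel commutes with the permutations of $G$.

Finally, $V$ is $\mathcal G_s$-measurable for every $s$. To generate $V'$, append uniform symbols to the given output and sample the independent variables that complete $\mathcal G_s$. ∎

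**Proposition 3.** *If $R(r,m)\to R\in(0,I_u)$, then for some $\eta>0$ the codes $\mathcal C(r,m)$ have a reliable aided decoder.*

*Proof.* By Lemma 2, choose $(Z,V)$ with $H(Z|V)<1-R$. Replace $V$ by an erasure symbol with probability $\eta$. The new pair is symmetric, and its conditional entropy is still below $1-R$ if $\eta$ is small.

The decoder first adds a uniform codeword of its own to $X+c$, and subtracts it from its answer at the end. We may therefore assume that $c$ is uniform and independent of everything else.

At stage $s=0,\dots,M-1$, it decodes $c$ on the residue class of $o+s$ modulo $M$. This class has one position in each block and one position outside the blocks. If the earlier stages were correct, the decoder knows the first $s$ symbols of $X$ in every unerased block, and it generates $V'$ there by Lemma 2. At the other positions of the class it uses a uniform symbol and the erasure symbol.

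With the true earlier symbols supplied, this is the problem of Theorem 1 for $\mathcal C(r,m-\log M)$, conditioned on one specified position being erased. The conditioning multiplies the error probability by at most $1/\eta$. Since $R(r,m-\log M)\to R$, the total error probability is at most $M\eta^{-1}2^{-\Omega(\sqrt m\log m)}$. ∎

#### Step 2: Two explanations are synchronized where they agree

**Notation 5.** Let $\mathcal C$ be any code. Let $(X',\Gamma^\circ)$ be a conditionally independent copy of $(X,\Gamma)$ given $(Y,X+\mathcal C)$, and put $c=X+X'\in\mathcal C$. Since $X'$ is a randomized estimator of $X$,
$$P_e(\mathcal C)\le\mathbb P[c\ne0].\tag{2}$$
Given $(X,X',Y)$, the paths $\Gamma$ and $\Gamma^\circ$ are independent, and distributed in proportion to the $X$-weight and the $X'$-weight respectively.

Since $I_u>0$, we can fix $\ell$ such that a uniform word of length $\ell$ and its output have mutual information greater than $\log_q(2\ell+1)$. Put $w=\ell m^2$.

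**Lemma 3.** *W.h.p., $\Gamma$ and $\Gamma^\circ$ meet on $[a,a+w]$ for every $a\in[0,N-w]$ such that $c$ vanishes on $[a,a+w)$.*

*Proof.* Let $x$ be a uniform word of length $w$, with output $y$. Split $x$ into $m^2$ words $x^i$ of length $\ell$, with outputs $y^i$. Then
$$W(y|x)\,q^{|y|}\ge\prod_iW(y^i|x^i)\,q^{|y^i|}.$$
The base-$q$ logarithms of the factors are i.i.d. and bounded, with mean $I(x^i;y^i)-H(|y^i|)>0$. By Hoeffding's inequality there is $\kappa_1>0$ such that, w.h.p., for all $a$,
$$W\big(Y_{[u,u')}\,|\,X'_{[a,a+w)}\big)\ge q^{-(u'-u)}e^{\kappa_1m^2},\qquad u=\Gamma^\circ_a,\ u'=\Gamma^\circ_{a+w}.\tag{3}$$

Let $T(a,u,u')$ be the total $X$-weight of the paths on $[a,a+w]$ from $u$ to $u'$ that do not meet $\Gamma$. Condition on all the channel randomness, including the uniform symbols that it outputs. Then $\Gamma$ is fixed and $X$ is uniform.

A path that does not meet $\Gamma$ stays strictly below it or strictly above it. If it stays below, then in each factor $\lambda(X_t+Y_{\gamma_{t+1/2}})$ the output symbol is a constant or equals $X_s$ for some $s<t$. Averaging over the $X_t$ in decreasing order of $t$ replaces each such factor by $1/q$. If the path stays above, then $s>t$, and we average in increasing order.

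So the mean weight of the path is $q^{-(u'-u)}$ times the probability that the channel produces its pattern of increments. It follows that $\mathbb E\,T(a,u,u')\le q^{-(u'-u)}$. There are at most $N^3$ relevant triples, so w.h.p. all of them satisfy
$$T(a,u,u')\le N^5q^{-(u'-u)}.\tag{4}$$

Now fix $a$, and condition on $X,X',Y,\Gamma$ and on $\Gamma^\circ_a=u$, $\Gamma^\circ_{a+w}=u'$. Suppose that $X=X'$ on $[a,a+w)$, and that (3) and (4) hold for this triple. By Remark 3, the probability that $\Gamma^\circ$ avoids $\Gamma$ on $[a,a+w]$ is at most $N^5e^{-\kappa_1m^2}$. A union bound over $a$ completes the proof. ∎

From now on, $o$ is uniform and independent of $(X,X',Y,\Gamma,\Gamma^\circ)$.

**Lemma 4.** *There is a path $\Gamma'$ with the following properties.*

1. *Given $o$, the triple $(X',Y,\Gamma')$ has the law of $(X,Y,\Gamma)$.*
2. *W.h.p., the vectors $g=(\Gamma_{b_j})_j$ and $g'=(\Gamma'_{b_j})_j$ differ in at most $2+2\ell|c|/m^{15}$ entries.*

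*Proof.* Call a cut point $b$ *clean* if $[b-w,b+w)\subset[0,N)$ and $c$ vanishes on this interval. Consider each clean $b$ such that $\Gamma$ and $\Gamma^\circ$ meet both on $[b-w,b]$ and on $[b,b+w]$. Exchange the two paths between their first and last meeting times in $[b-w,b+w]$.

This operation is an involution on pairs of paths. It preserves the product of the two weights, because $X=X'$ where the exchange takes place. Hence it preserves the conditional law of the pair. Let $\Gamma'$ be the second path after the exchange, and keep the original $\Gamma$. This proves 1).

By Lemma 3, w.h.p. $\Gamma'_b=\Gamma_b$ at every clean cut point. At most two cut points are too close to the ends to be clean. Given $c$, the expected number of cut points whose interval meets the support of $c$ is at most $2w|c|/M$. Markov's inequality, with a factor $m$, gives 2). ∎

#### Step 3: A correlation test

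Fix an aided decoder. Its randomness $U$ and the set $E$ are independent of all the variables introduced so far.

**Notation 6.** Put $\Delta=m\sqrt M$ and $\beta=(1-\delta)(1-\rho)/2$. A *cut vector* is a nondecreasing sequence $f=(f_0,\dots,f_{n-1})$ in $\{0,\dots,|Y|\}$. The *$f$-interval* of block $j$ is $[f_{j-1},f_j)$. For $t\in B_j$, let
$$J_t(f)=\{u\in[0,|Y|):\ |u-f_{j-1}-\nu(t-b_{j-1})|\le\Delta\}.$$
For a word $x$ and a set $A$ of positions in the blocks, define
$$S(x,f,A)=\sum_{t\in A}\ \sum_{u\in J_t(f)}\Big(\mathbb 1_{Y_u=x_t}-\frac1q\Big).$$

**Definition 7.** Let $g=(\Gamma_{b_j})_j$ be the true cut vector, and let $f$ be any cut vector.

- Two blocks *conflict* if they are equal, or if the $g$-interval of one meets the $f$-interval of the other.
- A block is *fresh* if all the blocks that conflict with it belong to $E$.
- $c(f)$ is the answer of the aided decoder when it is given, for each $j\notin E$, the word $X_{B_j}$ and the restriction of $Y$ to the $f$-interval of $j$.
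- $A(f)$ is the part of the support of $c(f)$ that lies in fresh blocks.
- $k(f)$ is the number of entries in which $f$ and $g$ differ.

The point of this definition is that $c(f)$ is computed without reading any input or output symbol of a fresh block.

**Lemma 5.** *W.h.p., every cut vector $f$ with $|A(f)|\ge(k(f)+1)m^{14}$ satisfies*
$$S\big(X,g,A(f)\big)>\frac\beta8|A(f)|>S\big(X+c(f),f,A(f)\big).$$

*Proof.* Call an interval $J$ of output indices *balanced* if every symbol occurs in $Y_J$ a number of times within $m\sqrt\Delta$ of $|J|/q$. By Hoeffding's inequality, the following hold w.h.p.:

- (T1) $|\Gamma_b-\Gamma_a-\nu(b-a)|\le\Delta/2$ for all integers $a,b$ with $0\le b-a\le M$.
- (T2) Every block has at least $\beta M$ intact positions.
- (T3) Every interval of length at most $2\Delta+1$ is balanced.

We bound the probability that these hold and the conclusion fails.

Condition on $o$, $E$, $U$, $g$, $|Y|$ and the number of intact positions in each block, and assume (T2). Fix $f$. The fresh blocks are now determined. Condition further on the inputs and the channel randomness outside the fresh blocks. This determines $c(f)$ and $A=A(f)$, while $X$ remains uniform on the fresh blocks.

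The intact positions of each fresh block form a uniform subset of the given size, independently across blocks. By Hoeffding's inequality for sampling without replacement [16], at least $\beta|A|/2$ positions of $A$ are intact, except with probability $e^{-\beta^2|A|/2}$.

Now condition also on the channel randomness in the fresh blocks. Consider $S(X+d,f^*,A)$, where $(d,f^*)$ is either $(0,g)$ or $(c(f),f)$. For $t\in A$, split $J_t(f^*)$ into three parts:

- the index $\Gamma_{t+1}-1$, if $t$ is intact and this index lies in $J_t(f^*)$;
- the interval $J_t^-$ of the remaining indices below $\Gamma_{t+1}$;
- the interval $J_t^+$ of the indices that are at least $\Gamma_{t+1}$.

Let $\xi_t^\pm$ be the contribution of $J_t^\pm$ to the sum, replaced by zero if $J_t^\pm$ is not balanced. Under (T3) no replacement occurs.

The symbols of $Y$ on $J_t^-$ depend only on the $X_s$ with $s<t$, and $X_t$ is uniform. So the $\xi_t^-$ are martingale differences in increasing order of $t$. In the same way, the $\xi_t^+$ are martingale differences in decreasing order. All are bounded by $m\sqrt\Delta$. By Azuma's inequality,
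$$\mathbb P\Big[\Big|\sum_{t\in A}\xi_t^\pm\Big|\ge\frac{\beta|A|}{16}\Big]\le2\exp\Big(-\frac{\beta^2|A|}{512\,m^2\Delta}\Big).$$
Outside these events, the second and third parts together contribute less than $\beta|A|/8$ in absolute value.

It remains to examine the first part. For $(0,g)$, condition (T1) places the output index of every intact $t\in A$ in $J_t(g)$, so this part contributes at least $(1-1/q)\beta|A|/2\ge\beta|A|/4$. For $(c(f),f)$, it contributes at most 0, because $c(f)_t\ne0$ on $A$. Both inequalities of the lemma follow.

We have $m^2\Delta\le2m^{12}$. So for some constant $\theta>0$, the failure probability for a given $f$ is at most $9e^{-\theta(k(f)+1)m^2}$. There are at most $(n(2N+1))^k\le e^{2mk}$ cut vectors with $k(f)=k$. Finally,
$$\sum_{k\ge0}9\,e^{2mk-\theta(k+1)m^2}\to0.\qquad∎$$

#### Step 4: Removing the aid

**Proposition 4.** *Let $\mathcal C\subset G^N$ be a sequence of codes with minimum distance at least $m^{19}$. If it has a reliable aided decoder for some $\eta\in(0,1)$, then $P_e(\mathcal C)\to0$.*

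*Proof.* We use $X'$, $\Gamma'$, $c$, $g$ and $g'$ from Step 2. Let $k$ be the number of entries in which $g$ and $g'$ differ. Define conflicts and fresh blocks from the pair $(g,g')$, noting that the definition is symmetric in the two vectors. Let $A$ be the part of the support of $c$ that lies in fresh blocks.

We first show that, w.h.p., either $c=0$ or
$$|A|\ge(k+1)m^{14}.\tag{5}$$
Suppose that $c\ne0$. Then $|c|\ge m^{19}$, and at least $|c|-M\ge|c|/2$ nonzero symbols lie in blocks. W.h.p. both $\Gamma$ and $\Gamma'$ satisfy (T1). In that case each $g$-interval meets at most three $g'$-intervals and conversely, so each block conflicts with at most seven blocks.

Condition on everything except $E$. Each block is fresh with probability at least $\eta^7$, and this event is independent of the corresponding event for all but at most 49 blocks. Thus $|A|$ has mean at least $\eta^7|c|/2$ and variance at most $49M|c|$. By Chebyshev's inequality, $|A|\ge\eta^7|c|/4$ except with probability $O(M/|c|)=O(1/m)$. By Lemma 4, w.h.p. $k+1\le3\ell|c|/m^{15}$. This proves (5).

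Next, give the aided decoder the word $X=X'+c$ and the output cut according to $g'$. By Lemma 4 this is a legitimate input for the triple $(X',Y,\Gamma')$, so the answer is $c$ w.h.p. In the notation of Definition 7, $c(g')=c$ and $A(g')=A$. If (5) holds, Lemma 5 for $(X,Y,\Gamma)$ with $f=g'$ gives, w.h.p.,
$$S(X',g',A)<\beta|A|/8.$$

Now reverse the roles. Given $X'=X+c$ and the output cut according to $g$, the aided decoder also answers $c$ w.h.p. If (5) holds, Lemma 5 for $(X',Y,\Gamma')$ with $f=g$ gives, w.h.p.,
$$S(X',g',A)>\beta|A|/8.$$

The two inequalities are incompatible. Hence $c=0$ w.h.p., and (2) concludes the proof. ∎

**Theorem 2.** *Consider the channel of Definition 2 with any $K,\iota,\delta,\rho$, and suppose that $R(r,m)\to R\in(0,1)$. Then $P_e(\mathcal C(r,m))$ tends to zero if $R<I_u$, and is bounded away from zero for large $m$ if $R>I_u$.*

*Proof.* The second statement is Proposition 2. The first follows from Propositions 3 and 4, since the minimum distance is $2^{m-r}=2^{m/2-O(\sqrt m)}$. ∎

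**Corollary 1.** *If $R(r,m)\to R\in(0,I_u)$, then all but a vanishing fraction of the cosets of $\mathcal C(r,m)$ have vanishing block error probability under MAP decoding.*

*Proof.* Combine Theorem 2, Remark 2 and Markov's inequality. ∎

**Remark 4.** For the binary deletion channel, $I_u$ is within $o(\delta)$ of the capacity as $\delta\to0$ [17]. In the file restoration problem of Remark 2, no random coset is involved. There Theorem 2 says that the parity-check matrix of the RM code attains the optimal syndrome rate $1-I_u$.

## V. Conclusion

The MAP threshold of RM codes on the channel with random insertions, deletions and substitutions is its uniform-input information rate. Proposition 4 uses only linearity and a polylogarithmic minimum distance, so it applies to other families of codes as well.

The result has three limitations. The rate $I_u$ is in general smaller than the capacity. We do not give an efficient decoder. We also do not identify a good coset, and it remains open whether the RM code itself is one.

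## Appendix: Proof of Theorem 1

We follow the three-look recursion of Pfister and Reeves [14] and the list decoding argument of Abbe and Sandon [4]. Put $e_j=\mathbb P[p_j(0)\le\frac12]$.

**Lemma 6.** *There is a constant $C$, depending only on the pair $(Z,V)$, such that $e_{j+1}\le Ce_j/\ln(1/e_j)$ whenever $0<e_j<1$. If $e_j=0$, then $e_{j+1}=0$.*

*Proof.* In $\mathbb F_2^{j+1}$, take the three hyperplanes that contain a given subspace $B$ of codimension two. From each of them, estimate $c_0$ by the symbol whose posterior exceeds $\frac12$, if there is one. Then take a majority vote.

Let $F$ be the indicator of $\{p_j(0)\le\frac12\}$ on one hyperplane. The three such indicators are conditionally i.i.d. given $\omega_B$. So the vote fails with probability at most $\epsilon=3\,\mathbb E\big(\mathbb E[F|\omega_B]\big)^2$. We have
$$\mathbb E[1-p_{j+1}(0)]=1-\mathbb E\|\pi_{j+1}\|^2\le2\,\mathbb E\big[1-\max_z\pi_{j+1}(z)\big]\le2\epsilon,$$
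and hence $e_{j+1}\le4\epsilon$.

By hypercontractivity [18, Ch. 10], there is $C_0\ge2$, depending only on the law of $\omega_v$, such that $\|\psi\|_4^2\le C_0^d\|\psi\|_2^2$ for every function $\psi$ of Efron–Stein degree at most $d$. Hölder's inequality then gives
$$\sum_{|S|\le d}\|F_S\|_2^2\le C_0^d\|F\|_{4/3}^2=C_0^de_j^{3/2}.$$
By Lemma 1,
$$e_{j+1}\le12\Big(C_0^de_j^{3/2}+\frac{e_j}{d+2}\Big).$$
Take $d=\lfloor\ln(1/e_j)/(4\ln C_0)\rfloor$. ∎

The next lemma uses the method of Kaufman, Lovett and Porat [19], as refined in [20].

**Lemma 7.** *Let $2\le i\le r\le m$ and $t=i-2$, and put $D=\sum_{a\le r-t}\binom{m-t}{a}$. At most $2^{8m(m^2+D)}$ Boolean polynomials of degree at most $r$ in $m$ variables have weight at most $2^{m-i}$.*

*Proof.* Let $\psi$ be such a polynomial. For independent uniform $y_1,\dots,y_t\in\mathbb F_2^m$, let
$$\partial\psi(x)=\sum_{S\subset\{1,\dots,t\}}\psi\Big(x+\sum_{s\in S}y_s\Big).$$
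For every $x$, we have $\mathbb P[\partial\psi(x)\ne\psi(x)]\le2^t2^{-i}=\frac14$. The majority of $8m$ independent such derivatives therefore errs at $x$ with probability at most $e^{-m}<2^{-m}$. So some choice of $8m$ derivatives determines $\psi$ everywhere.

Each derivative has degree at most $r-t$. It vanishes if the $y_s$ are linearly dependent, and otherwise it is invariant under their span. It is thus described by $mt+D$ bits. ∎

*Proof of Theorem 1.* Choose $\tau>0$ with $\Phi(\Phi^{-1}(R)+\tau)<1-H(Z|V)$. Proposition 1, applied in dimension $m-\lfloor\tau\sqrt m\rfloor$, gives $j_0\le m-\lfloor\tau\sqrt m\rfloor$ with $e_{j_0}\to0$.

For large $m$, Lemma 6 first gives $e_{j_0+i}\le2^{-i}$, and then $e_{j_0+i+1}\le Ce_{j_0+i}/(i\ln2)$ for $i\ge1$. Multiplying these bounds, we get $e_m\le2^{-4\kappa\sqrt m\log m}$ for some $\kappa>0$.

Put $i_0=\lfloor2\kappa\sqrt m\log m\rfloor$. By transitivity, every symbol of $c$ can be estimated with error probability at most $e_m$. The resulting word is within distance $2^{m-i_0-1}$ of $c$, except with probability $2^{i_0+1}e_m$. The decoder returns the most likely codeword within that distance of it.

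A remaining error requires a nonzero codeword $d$, with $|d|\le2^{m-i_0}$, such that $c+d$ is at least as likely as $c$. For a given $d$ this has probability at most $\zeta^{|d|}$, where
$$\zeta=\max_{a\ne0}\sum_{z,v}\sqrt{P(z,v)P(z+a,v)}.$$
We have $\zeta<1$, since otherwise symmetry would make $Z$ independent of $V$.

Consider the codewords with $2^{m-i-1}<|d|\le2^{m-i}$, where $i_0\le i\le r$. Since $r=m/2+O(\sqrt m)$, Hoeffding's inequality bounds the number $D$ of Lemma 7 by
$$2^{m-t}e^{-t^2/(8m)}=o(2^{m-i}/m),$$
uniformly in $i$. Also $2^{m-i}\ge2^{m/3}$. Applying Lemma 7 to each of the $K$ components, we find that there are $2^{o(2^{m-i})}$ such codewords. Their contributions, summed over $i$, total at most $m\,\zeta^{2^{m/3-2}}$. The error probability is therefore at most $2^{-\kappa\sqrt m\log m}$ for large $m$. ∎
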